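\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\dD}{d_{\mathcal D}}
\newcommand{\ch}{{\rm ch}_g}
\newcommand{\Td}{{\rm Td}_g}
\newcommand{\ZC}{\widetilde{\Z}C}
\newcommand{\hK}{\widehat K}
\newcommand{\KT}{\widehat K^{\rm T}}
\newcommand{\GT}{\widehat K^{\prime\,\rm T}}
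\newcommand{\hP}{\widehat{\mathcal P}}
\newcommand{\hM}{\widehat{\mathcal M}}
\newcommand{\Cor}{{\rm Cor}}
\newcommand{\hCor}{\widehat{\rm Cor}}
\newcommand{\ov}{\overline}

\begin{document}

\title{An integral arithmetic Lefschetz-Riemann-Roch theorem\\ for arbitrary projective morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} We study projective arithmetic schemes with smooth generic fibres and an action of $\mu_n$. We construct transitive direct images on their higher equivariant arithmetic K-groups for all equivariant morphisms. For generically smooth morphisms these are the maps that S. Tang defined by analytic torsion. We then prove a Lefschetz-Riemann-Roch theorem with coefficients in $\Z[\zeta_n,1/n]$, the smallest ring over which it can be stated. Tang's theorem required rational coefficients, a trivial action on the base, a generically smooth morphism and regular schemes. All four restrictions are removed. We also prove a finer formula in the larger groups of Takeda type, and we show that the equivariant $R$-genus contributes nothing in positive degrees.

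\tableofcontents

\section{Introduction}
The purpose of this article is to carry the Lefschetz-Riemann-Roch theorem for higher K-groups over to Arakelov geometry, for every equivariant morphism and without discarding torsion. We begin with the algebraic statement and with what is known about its arithmetic counterpart.

For an automorphism of finite order of a smooth projective variety, Donovan \cite{Do} showed that restriction to the fixed locus commutes with direct images in $K_0$ once it is divided by the class $\lambda_{-1}$ of the conormal bundle. Baum, Fulton and Quart \cite{BFQ} treated singular varieties, and K\"ock \cite{Ko} treated higher K-groups. Over a general base the result is due to Thomason \cite{Th}. Put $R(\mu_n)=\Z[T]/(1-T^n)$ and
$$\cR:=R(\mu_n)\big[(1-T^k)^{-1};\ 0<k<n\big]\cong\Z[\zeta_n,1/n].$$
A subscript $\cR$ will denote $\otimes_{R(\mu_n)}\cR$. Thomason proved that the inclusion $i_X:X_{\mu_n}\to X$ of the fixed point scheme induces an isomorphism on the groups $K'_m(\cdot,\mu_n)_\cR$ of coherent sheaves. Its inverse commutes with all proper direct images. When $X$ is regular, this inverse is $\lambda_{-1}^{-1}(N_X^\vee)\cdot\tau$, where $\tau=i_X^*$ and $N_X$ is the normal bundle of $i_X$.

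In Arakelov geometry, the formula in degree $0$ was proved by K\"ohler and Roessler \cite{KR}. Tang extended it to families \cite{T1} and to schemes with singular finite fibres \cite{T2}. It contains a correction by Bismut's equivariant $R$-genus. For $m\geq1$, Tang \cite{T3} defined groups $\hK_m(X,\mu_n)$ by means of the homotopy fibre of the equivariant regulator. In \cite{T4} he used analytic torsion forms to define $f_*$ for a generically smooth morphism $f:X\to Y$ of regular $\mu_n$-projective schemes. For a trivial action on $Y$ he proved \cite[Theorem 4.2]{T4} that
\begin{equation}\label{tang}
f_*(x)={f_{\mu_n}}_*\Big(\big(1-R_g(N_X)\big)\cdot\lambda_{-1}^{-1}(\ov N_X^\vee)\cdot\tau(x)\Big)\quad\text{in }\hK_m(Y,\mu_n)_\rho\otimes\Q .
\end{equation}
Here $\rho$ is a prime ideal containing none of the $1-T^k$, so that the ring of coefficients is $\Q(\zeta_n)$ for every $\rho$. To our knowledge this is the most general result available in positive degrees. The factor $\Q$ loses a good deal: already $\hK_4({\rm Spec}\,\Z)$ contains a circle group.

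We now describe our main result, Theorem~\ref{main}. Let $f:X\to Y$ be any equivariant morphism of $\mu_n$-projective schemes with smooth generic fibres, and let $\hK'_m$ be the arithmetic K-groups of coherent sheaves. We construct transitive direct images $f_*$ on these groups, equal to Tang's whenever his are defined. We show that $L_X={i_X}_*^{-1}$ exists over $\cR$ and commutes with them, and we compute it on classes of vector bundles. For regular $X$ and $Y$ the outcome is the commutative diagram
\begin{equation}\label{lrr}
\xymatrix{
\hK_m(X,\mu_n)\ar[rrr]^-{\lambda_{-1}^{-1}(N_X^\vee)\cdot\tau}\ar[d]_{f_*}&&&\hK_m(X_{\mu_n},\mu_n)_\cR\ar[d]^{{f_{\mu_n}}_*}\\
\hK_m(Y,\mu_n)\ar[rrr]^-{\lambda_{-1}^{-1}(N_Y^\vee)\cdot\tau}&&&\hK_m(Y_{\mu_n},\mu_n)_\cR .}
\end{equation}
This contains (\ref{tang}), because the endomorphism $R_g(N_X)$ turns out to be zero (Proposition~\ref{genus}). The ring $\cR$ cannot be made smaller (Remark~\ref{sharp}).

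The group $\hK_m$ consists of the classes of zero curvature in a larger group of the type introduced by Takeda \cite{Ta}, and it is the larger group that is the direct analogue of the group $\hK_0$ of \cite{KR}. For generically smooth morphisms of regular schemes we prove the formula there as well (Theorem~\ref{fine}). We do not treat degree $0$, non-projective schemes or singular generic fibres.

The proof shows that K-theoretic correspondences act on the groups $\hK'_m$ compatibly with composition. Identities between coherent sheaves on $X\times Y$ therefore lift to arithmetic K-theory. The key step is a vanishing theorem for chain homotopies that exist in families. From analysis we use only the definition of the torsion form and its curvature equation. Neither the immersion formula of \cite{BM} nor Ma's transitivity formula in the appendix of \cite{T4} is needed.

Several ideas are borrowed. The deformation over $\PP^1$ comes from \cite{BGS}, the deformation to the normal cone from \cite{BFM}, and the use of resolutions on the generic fibre alone from \cite{GS}. The principle that compatibility with pull-backs controls direct images is that of Panin and Smirnov \cite{Pa}. Without a group action, direct images for general projective morphisms were constructed by Burgos, Freixas and Li\c tcanu \cite{BFL} in degree $0$, and by Holmstrom and Scholbach \cite{HS} for a motivic version of the higher groups. Scholbach \cite[Section 6.3]{Sch} observed in degree $0$ that analytic torsion plays no role on classes of zero curvature.

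The article is organized as follows. Section 2 recalls the arithmetic K-groups and the torsion of cubes. Section 3 proves the vanishing theorem. Section 4 constructs the action of correspondences and the direct images. Section 5 states and proves the Lefschetz-Riemann-Roch theorems.

\section{Higher equivariant arithmetic K-theory}
Fix an arithmetic ring $(D,\Sigma,F_\infty)$ with generic point $\eta$, and a primitive $n$-th root of unity $\zeta_n$, written $g$ when viewed in $\mu_n(\C)$. An \emph{arithmetic scheme} is a $\mu_n$-projective $D$-scheme $X$ with smooth generic fibre $X_\eta$. It need not be flat or regular. A \emph{manifold} is a smooth projective complex variety with a $\mu_n$-action, possibly disconnected. All morphisms, sheaves, metrics and K-groups are equivariant, and we drop $\mu_n$ from the notation for K-groups. Metrics on arithmetic schemes are $F_\infty$-invariant. Throughout, $m\geq1$.

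\subsection{Bott-Chern forms and their products}
Let $M$ be a manifold with fixed locus $M_g$. After complexifying and summing over all weights, the truncated Deligne complex of \cite{Bu} takes the following form. The space $\cD_0(M)$ consists of the closed forms in $\bigoplus_pA^{p,p}(M_g)$, and for $k\geq1$
$$\cD_k(M)=\bigoplus_{|a-b|<k,\ a+b+k\ {\rm odd}}A^{a,b}(M_g).$$
The differential $\dD$ is $-2\partial\ov\partial$ on $\cD_1$. In higher degrees it is $-d$ followed by the projection. We write $\equiv$ for congruence modulo the image of $\dD$.

The product $x\bullet y$ is $x\wedge y$ if one factor has degree $0$. For $x\in\cD_1$ and $y\in\cD_k$ with $k\geq1$ it is
$$x\bullet y=-r(x)\wedge y+x\wedge r(y),\qquad r(y)=\partial y^+-\ov\partial y^-,$$
where $y^\pm$ is the part of $y$ with $a-b=\pm(k-1)$. One has $\dD(x\bullet y)=\dD x\wedge y-x\bullet\dD y$.

By Hodge theory, every homology class has a representative killed by $\partial$ and $\ov\partial$, and such a form is a boundary exactly when it is $d$-exact. This has two consequences.
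\begin{itemize}
\item[(H1)] There is a natural injection $H_k(\cD_*(M))\hookrightarrow H^*(M_g,\C)$. In particular, the restrictions of a cycle on $M\times\PP^1$ to $0$ and to $\infty$ are congruent.
\item[(H2)] If $x\in\cD_1$ and $y\in\cD_k$ are cycles and $k\geq1$, then $x\bullet y\equiv0$. Indeed, $r$ vanishes on the representatives above.
\end{itemize}

We recall the higher Bott-Chern forms from \cite{BW}, \cite{Roe} and \cite[Section 2.1]{T4}. Let $\square^k=(\PP^1)^k$, with trivial action and coordinates $z_j$, and put $l_j=\log|z_j|^2$. Set
$$C_k(u_1,\dots,u_k)=-(-\tfrac12)^{k-1}\sum_{\sigma\in\mathfrak S_k}(-1)^\sigma u_{\sigma(1)}\bullet(u_{\sigma(2)}\bullet(\cdots u_{\sigma(k)})\cdots).$$
For $\beta\in\cD_0(M\times\square^k)$ and $\theta\in\cD_1(M\times\square^k)$ define
\begin{align*}
I_k(\beta)&=\frac{(-1)^k}{2\,k!\,(2\pi i)^k}\int_{\square^k}\beta\wedge C_k(l_1,\dots,l_k)\in\cD_k(M),\\
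J_k(\theta)&=\frac{(-1)^{k+1}}{(k+1)!\,(2\pi i)^k}\int_{\square^k}C_{k+1}(\theta,l_1,\dots,l_k)\in\cD_{k+1}(M).
\end{align*}
Let $\partial_\square=\sum_j(-1)^{j-1}(|_{z_j=0}-|_{z_j=\infty})$. Roessler's formula for $\dD C_k$ \cite[Lemma 2.9]{Roe} gives, as in \cite[Section 2.2]{T4},
\begin{equation}\label{IJ}
\dD I_k(\beta)=I_{k-1}(\partial_\square\beta),\qquad \dD J_k(\theta)=I_k(\dD\theta)-J_{k-1}(\partial_\square\theta).
\end{equation}
Call a form \emph{negligible} if it is a sum of forms each invariant under some inversion $z_j\mapsto1/z_j$. Since this inversion changes the sign of $l_j$, both $I_k$ and $J_k$ kill negligible forms.

For an exact category $\cU$, let $\ZC_*\cU$ be the complex of exact cubes modulo degenerate ones. For a hermitian $k$-cube $c$ on $M$, let $w(c)\in\cD_0(M\times\square^k)$ be the equivariant Chern form of its transgression bundle ${\rm tr}_k\lambda(c)$. If $c$ is a cycle, then $\partial_\square w(c)$ is negligible. The Bott-Chern form $\ch(c)=I_k(w(c))$ defines a chain map. It depends only on the isometry class of $c$, commutes with pull-backs, and is additive for orthogonal sums. For a hermitian bundle $\ov V$ one has ${\rm tr}_k\lambda(c\otimes\ov V)={\rm tr}_k\lambda(c)\otimes\ov V$, hence $\ch(c\otimes\ov V)=\ch(c)\wedge\ch(\ov V)$.

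\begin{lem}\label{prod}
Let $k\geq1$.

(i). If $\beta\in\cD_0(M\times\square^k)$ and $\partial_\square\beta$ is negligible, then $I_k(\beta)$ is a cycle, and $J_k(\theta\wedge\beta)\equiv\theta\bullet I_k(\beta)$ for all $\theta\in\cD_1(M)$.

(ii). If $\ov\varepsilon$ is a hermitian $1$-cube and $c$ is a cycle of hermitian $k$-cubes on $M$, then $\ch(\ov\varepsilon\otimes c)\equiv\ch(\ov\varepsilon)\bullet\ch(c)$.
\end{lem}
\begin{proof}
(i). By (\ref{IJ}), $I_k(\beta)$ is a cycle and both sides have differential $\dD\theta\wedge I_k(\beta)$. So their difference is a cycle for every $\theta$. Form this difference on $M\times\PP^1$ for $\chi\theta$, where $\chi$ is a smooth function on $\PP^1$ with $\chi(0)=1$ and $\chi(\infty)=0$. Then apply (H1).

(ii). Both sides have differential $\ch(d\ov\varepsilon)\wedge\ch(c)$, so the difference is again a cycle. If $\ov\varepsilon$ is orthogonally split, both sides vanish, because all cubes involved are orthogonal sums of degenerate cubes. As in \cite[Theorem 1.29]{BGS}, there is a hermitian $1$-cube on $M\times\PP^1$ which is $\ov\varepsilon$ at $0$ and is orthogonally split at $\infty$. Apply (H1).
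\end{proof}

A more precise form of (ii), without a group action, is in \cite{Ta}.

\subsection{Arithmetic K-groups and additivity}
We use Takeda's modified homotopy groups \cite{Ta}. Let $\cU$ be an exact category with Waldhausen simplicial set $s_\bullet\cU$, and let $\varrho:\ZC_*\cU\to B_*$ be a chain map. Identify the cellular chains of $|s_\bullet\cU|$ with the normalized subcomplex of $\Z s_\bullet\cU$, and apply the map ${\rm Cub}$ of \cite{BW}. A pointed cellular map $u:\mathbb S^{m+1}\to|s_\bullet\cU|$ then gives a cycle $[u]\in\ZC_m\cU$. A pointed cellular homotopy $H$ from $u$ to $u'$ gives a chain $[H]$ with $d[H]=[u']-[u]$.

The abelian group $\KT_m(\cU)$ consists of the pairs $(u,\alpha)$ with $\alpha\in B_{m+1}/dB_{m+2}$, modulo the relation $(u,\alpha)\sim(u',\alpha+\varrho[H])$. There is an exact sequence
\begin{equation}\label{seq}
K_{m+1}(\cU)\to B_{m+1}/dB_{m+2}\to\KT_m(\cU)\to K_m(\cU)\to0.
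\end{equation}
The \emph{curvature} of $(u,\alpha)$ is $\varrho[u]-d\alpha$. The subgroup $\hK_m(\cU)$ of classes of zero curvature is $\pi_{m+1}$ of the homotopy fibre of the simplicial map defined by $\varrho$. By (\ref{seq}), both groups are unchanged if $\cU$ is replaced by an exact subcategory with the same K-groups.

A \emph{triple} $(F,\phi,h)$ from $(\cU,\varrho)$ to $(\cU',\varrho')$ consists of an exact functor $F$, a chain map $\phi:B_*\to B'_*$, and a map $h:\ZC_*\cU\to B'_{*+1}$ with $dh+hd=\varrho'F-\phi\varrho$. It induces the homomorphism
$$(F,\phi,h)_*(u,\alpha)=(Fu,\ \phi\alpha+h[u]),$$
which acts by $\phi$ on curvatures. On $\hK_m$ this is the map of homotopy fibres determined by the homotopy $h$. The composite of two triples is $(F_2F_1,\phi_2\phi_1,h_2F_1+\phi_2h_1)$.

A short exact sequence of $k$-cubes is a $(k+1)$-cube, with the new direction placed first. Thus an exact sequence $\varepsilon:0\to F'\to F\to F''\to0$ of exact functors gives a map $e_\varepsilon:\ZC_*\cU\to\ZC_{*+1}\cU'$ with $de_\varepsilon+e_\varepsilon d=F-F'-F''$.

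\begin{lem}\label{add}
If $(F',\phi',h')$ and $(F'',\phi'',h'')$ are triples, then
$$(F,\ \phi'+\phi'',\ h'+h''+\varrho'e_\varepsilon)_*=(F',\phi',h')_*+(F'',\phi'',h'')_* .$$
\end{lem}
\begin{proof}
Let $\mathcal E$ be the category of short exact sequences in $\cU'$, with its tautological sequence of functors $\varepsilon_0:0\to t'\to t\to t''\to0$. Equip it with the chain map $(\varrho't',\varrho't'')$ to $B'_*\oplus B'_*$. The three triples of the lemma are obtained by composing the triple $(\varepsilon,(\phi',\phi''),(h',h''))$ with
$$(t,{\rm pr}_1+{\rm pr}_2,\varrho'e_{\varepsilon_0}),\qquad(t',{\rm pr}_1,0),\qquad(t'',{\rm pr}_2,0).$$
So it suffices to treat these. Consider the functors $E\mapsto(E\to E\to0)$ and $E\mapsto(0\to E\to E)$, with the two inclusions of $B'_*$ and zero homotopies. By Quillen's additivity theorem and (\ref{seq}), the images of the resulting maps generate $\KT_m(\mathcal E)$. On each image the identity is clear, because there $e_{\varepsilon_0}$ produces degenerate cubes.
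\end{proof}

For an arithmetic scheme $X$, let $\cD_*(X)$ be the complex $\bigoplus_pD^{2p-*}(X_{\mu_n},p)_{R_n}$ of \cite[Section 2.1]{T4}. It is a direct summand of $\cD_*(X(\C))$, cut out by the reality conditions, and $\cD_*(X)=\cD_*(X_{\mu_n})$. Let $\hP(X)$ be the category of hermitian vector bundles. Let $\hP'(X)$ be the category of hermitian sheaves, that is, of coherent sheaves which are locally free on $X_\eta$ and carry a metric.

With $\varrho=\ch$, the first category gives groups $\hK_m(X)\subset\KT_m(X)$ and the second gives $\hK'_m(X)\subset\GT_m(X)$. The groups $\hK_m$ and $\hK'_m$ are those of \cite{T4}. By the resolution theorem, $\hP'(X)$ has K-groups $K'_*(X)$, and primed and unprimed groups agree when $X$ is regular. The restriction $\tau$ is induced by the triple $(i_X^*,{\rm Id},0)$.

By Lemma~\ref{add} with $F''=0$, replacing the functor of a triple by an isometric one does not change the induced map. We use this without further comment.

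\subsection{Analytic torsion for hermitian cubes}
Let $b:Z\to N$ be a smooth morphism of manifolds. Let $\omega$ be a K\"ahler fibration structure, that is, an invariant real closed $(1,1)$-form which is K\"ahler on the fibres. Put
$$\phi_b(\alpha)=(2\pi i)^{-r}\int_{Z_g/N_g}\Td(\ov{Tb})\wedge\alpha,$$
where $r$ is the relative dimension of $Z_g/N_g$. For a $b$-acyclic hermitian bundle $\ov E$, give $b_*E$ the $L^2$-metric. The torsion form $T_g(\ov E)\in\cD_1(N)$ of \cite{BK,Ma}, normalized as in \cite{T4}, satisfies
\begin{equation}\label{curv}
\dD T_g(\ov E)=\ch(b_*\ov E)-\phi_b\,\ch(\ov E).
\end{equation}
It is a regularized Mellin transform in $u$ of ${\rm Tr}_s[gN_u\exp(-B_u^2)]$, where $B_u$ is Bismut's superconnection and $N_u=N_V+i\omega^H/u$ is the number operator. Three identities of differential forms follow from this definition.
\begin{itemize}
\item[(T1)] $T_g$ commutes with base change, $\omega$ being pulled back, since $B_u$ and $N_u$ do.
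\item[(T2)] $T_g(\ov E\otimes b^*\ov V)=T_g(\ov E)\wedge\ch(\ov V)$. Indeed, the twist adds to $B_u^2$ the curvature of $\ov V$, which commutes with $B_u^2$ and $N_u$.
\item[(T3)] Let $\Omega_k$ be the sum of the Fubini-Study forms on $\square^k$. The torsion form of the pull-back of $\ov E$ to $Z\times\square^k$, taken with respect to $\omega+\Omega_k$, is $T_g(\ov E)+\Omega_k\wedge U$ for a cycle $U\in\cD_1(N)$.
\end{itemize}
For (T3), note that adding $\Omega_k$ changes neither the metrics on the fibres nor the horizontal distribution. So it leaves $B_u$ unchanged and adds $i\Omega_k/u$ to $N_u$. This gives the formula, and (\ref{curv}) gives $\dD U=0$.

Tang's torsion of a $b$-acyclic hermitian $k$-cube $c$, a variant of Roessler's \cite{Roe}, is
$$\Pi(c)=I_{k+1}\big(\ch({\rm tr}_1H(c))\big)+J_k\big(T_g({\rm tr}_k\lambda(c))\big).$$
Here $H(c)$ is the $1$-cube $b_*{\rm tr}_k\lambda(c)\to{\rm tr}_k\lambda(b_*c)\to0$ given by the canonical isomorphism, and $T_g$ is taken with respect to $\omega+\Omega_k$. The first term vanishes if this isomorphism is an isometry. In particular $\Pi(\ov E)=T_g(\ov E)$. It is proved in \cite[Sections 2.2 and 2.3]{T4} that
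$$\dD\Pi+\Pi d=\ch\circ b_*-\phi_b\circ\ch$$
and that $\Pi$ respects the reality conditions. For a generically smooth morphism $f$ of arithmetic schemes, the \emph{analytic direct image} is the map induced by the triple $(f_*,\phi_f,\Pi)$ on $f$-acyclic objects.

\begin{lem}\label{torsion}
The map $\Pi$ commutes with base change, and $\Pi(c\otimes b^*\ov V)=\Pi(c)\wedge\ch(\ov V)$. If $\ov E$ is a $b$-acyclic hermitian bundle and $c$ is a cycle of hermitian $k$-cubes on $N$ with $k\geq1$, then
$$\Pi(\ov E\otimes b^*c)\equiv\Pi(\ov E)\bullet\ch(c).$$
\end{lem}
\begin{proof}
Base change and the projection formula are isometries for $L^2$-metrics. So the first two claims follow from (T1) and (T2), and $H(\ov E\otimes b^*c)$ is an isometry. By (T2), (T3) and Lemma~\ref{prod} (i),
\begin{align*}
\Pi(\ov E\otimes b^*c)&=J_k\big((T_g(\ov E)+U\wedge\Omega_k)\wedge w(c)\big)\\
&\equiv T_g(\ov E)\bullet\ch(c)+U\bullet I_k(\Omega_k\wedge w(c)).
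\end{align*}
Here we used that $\partial_\square(\Omega_k\wedge w(c))=\Omega_{k-1}\wedge\partial_\square w(c)$ is negligible. The last term is a boundary by (H2).
\end{proof}

\section{Chain homotopies in families}

\subsection{Acyclic sheaves}
For coherent sheaves $\cH$ on $X\times Y$ and $E$ on $X$, put
$$F_\cH(E)=p_{2*}(\cH\otimes p_1^*E).$$
Call $E$ \emph{$\cH$-acyclic} if the corresponding higher direct images vanish. We use the same notation over $\eta$, and after base change to a manifold $S$. The next two lemmas hold over these bases as well.

\begin{lem}\label{acyc}
Let $\cU$ be $\hP(X)$ or $\hP'(X)$. Impose on $E\in\cU$, or on $E_\eta$, acyclicity for finitely many sheaves, tensoring with each of which is exact on $\cU$. The resulting subcategory has the same K-groups as $\cU$.
\end{lem}
\begin{proof}
The higher direct images form an exact connected sequence of functors which vanish in large degrees. Let $L$ be very ample on $X$. Homogeneous generating sections of $L^a$ give a subbundle $\OO_X\to L^a\otimes W$, with $W$ a representation. Hence there is an admissible monomorphism $E\to E\otimes L^a\otimes W$, whose target is acyclic for large $a$. The dual of Quillen's resolution theorem \cite[\S4]{Qu} applies.
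\end{proof}

Let $\cH$ and $\cG$ be coherent on $X\times Y$ and $Y\times Z$. We say that $\cH$ is \emph{adapted} to $\cG$ if the sheaf $\cH\otimes_Y\cG$ on $X\times Y\times Z$ is $p_{13}$-acyclic. We then put $\cG\circ\cH=p_{13*}(\cH\otimes_Y\cG)$. Any $\cH$ becomes adapted after twisting by a high power of an ample bundle on $Y$.

\begin{lem}\label{leray}
Let $\cH$ be adapted to $\cG$. Assume one of the following:
\begin{itemize}
\item[(a)] $\cH$ is flat over $X$ and $\cG$ is flat over $Y$;
\item[(b)] $E$ is locally free, and $\cH$ or $\cG$ is flat over $Y$.
\end{itemize}
If $E$ is acyclic for $\cH$ and $\cG\circ\cH$, then $F_\cH(E)$ is $\cG$-acyclic and $F_\cG F_\cH(E)=F_{\cG\circ\cH}(E)$. In case (a), $\cG\circ\cH$ is flat over $X$. If $\cH$ is flat over $Y$ and $\cG$ is flat over $Z$, then $\cG\circ\cH$ is flat over $Z$.
\end{lem}
\begin{proof}
A finite \v Cech complex for an affine cover of $Y$ resolves $\cG\circ\cH$. A module with a finite right resolution by flat modules is flat, and the resolution stays exact after any tensor product. This proves the flatness claims, and shows that $Rp_{13*}(E\otimes\cH\otimes_Y\cG)=E\otimes(\cG\circ\cH)$. An affine cover of $X$ gives in the same way $Rp_{23*}(E\otimes\cH\otimes_Y\cG)=F_\cH(E)\otimes\cG$. Push both forward to $Z$.
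\end{proof}

\subsection{Liftings of kernels}
In the rest of this section, $X$, $Y$ and $Z$ are smooth $\mu_n$-projective schemes over $\eta$. We write $M=X(\C)$ and $N=Y(\C)$. The letter $S$ denotes a variable manifold, on which the action may be non-trivial.

A \emph{kernel} is a coherent sheaf $\cV$ on $X\times Y$ which is flat over $Y$. If a vector bundle $E$ on $M\times S$ is $\cV$-acyclic, then $F_\cV(E)$ is a vector bundle on $N\times S$. Both acyclicity and the formation of $F_\cV(E)$ are compatible with base change in $S$ and with tensoring by bundles on $S$.

An \emph{operator} is a family of $\C$-linear maps $\phi:A^*(M_g\times S_g)\to A^*(N_g\times S_g)$, indexed by $S$, with the following properties. It commutes with $\partial$, with $\ov\partial$, with pull-back in $S$, and with right multiplication by forms on $S_g$. It preserves the difference $a-b$ of the bidegree. For $S$ a point, it maps $\cD_*(X)$ to $\cD_*(Y)$.

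An operator is a chain map for $\dD$, compatible with the injection (H1). It satisfies $\phi(x\bullet y)=\phi(x)\bullet y$ when $x\in\cD_1$ and $y$ comes from $S$. On cohomology it has the form $\phi_{\rm pt}\otimes1$, by the K\"unneth formula.

\begin{defn}\label{lifting}
Let $\cV$ be a kernel. Choose a finite list of kernels on products $X\times Y_a$ which contains $\cV$. Let $\cA_S$ be the category of hermitian bundles on $M\times S$ which are acyclic for all of them. A \emph{lifting} of $\cV$ with domain $\cA$ consists of a metric on $F_\cV(E)$ for each $\ov E\in\cA_S$, an operator $\phi$, and maps $h:\ZC_*\cA_S\to\cD_{*+1}(N\times S)$ with
$$\dD h+hd=\ch\circ F_\cV-\phi\circ\ch .$$
The following conditions are required.
\begin{itemize}
\item[(L1)] The metrics and $h$ are compatible with isometries and with pull-back in $S$.
\item[(L2)] For a hermitian bundle $\ov V$ on $S$, the isomorphism $F_\cV(\ov E\otimes\ov V)=F_\cV(\ov E)\otimes\ov V$ is an isometry, and $h(c\otimes\ov V)=h(c)\wedge\ch(\ov V)$.
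\item[(L3)] For $\ov E\in\cA_S$ and a cycle $c$ of hermitian $k$-cubes on $S$ with $k\geq1$, one has $h(\ov E\otimes c)\equiv h(\ov E)\bullet\ch(c)$.
\item[(L4)] On hermitian bundles and cubes over $X$, the metrics are $F_\infty$-invariant and $h$ has values in $\cD_*(Y)$.
\end{itemize}
\end{defn}

We shall enlarge the lists freely. Orthogonal sums of liftings are liftings, and liftings $(\phi,h)$ of the zero kernel can be added and subtracted. Here are three examples.
\begin{itemize}
\item[(E1)] Let $(a,b):\Gamma\to X\times Y$ be a closed immersion with $b$ smooth, and let $\ov V$ be a hermitian bundle on $\Gamma$. Choose a K\"ahler fibration structure on $b$ and pull it back to $\Gamma(\C)\times S$. By Lemma~\ref{torsion}, the $L^2$-metrics together with
$$\phi(\alpha)=\phi_b(\ch(\ov V)\wedge a^*\alpha),\qquad h(c)=\Pi(\ov V\otimes a^*c)$$
form a lifting of $(a,b)_*V$.
\item[(E2)] For a hermitian bundle $\ov V$ on $X$, the tensor product metrics with $\phi=\ch(\ov V)\wedge$ and $h=0$ form a lifting of $\Delta_*V$, where $\Delta$ is the diagonal.
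\item[(E3)] For $\gamma\in\cD_1(X)$, the maps $\phi=-\dD\gamma\wedge$ and $h(c)=\gamma\bullet\ch(c)$ form a lifting of the zero kernel on $X\times X$.
\end{itemize}

\begin{prop}\label{exist}
(i). Let $\varepsilon:0\to\cV'\to\cV\to\cV''\to0$ be an exact sequence of kernels, each with a lifting. Then $(\phi-\phi'-\phi'',\ h-h'-h''-\ch\circ e_\varepsilon)$ is a lifting of the zero kernel.

(ii). Every kernel has a lifting.

(iii). Let $\cV$ on $X\times Y$ and $\cW$ on $Y\times Z$ be kernels with liftings. If $\cV$ is adapted to every kernel in the list for $\cW$, then the composite of the two liftings is a lifting of $\cW\circ\cV$.
\end{prop}
\begin{proof}
(i). On acyclic bundles $\varepsilon$ gives an exact sequence of functors. The map $\ch\circ e_\varepsilon$ clearly satisfies (L1), (L2) and (L4). It satisfies (L3) by Lemma~\ref{prod} (ii).

(ii). A locally free kernel has a lifting by (E1) with $\Gamma=X\times Y$. For a general kernel $\cV''$, choose a sequence $\varepsilon$ with $\cV$ locally free. Then $\cV'$ is a kernel, and by induction on the homological dimension it has a lifting. Give $F_{\cV''}(E)$ the quotient metric. As in (i), the maps $\phi-\phi'$ and $h-h'-\ch\circ e_\varepsilon$ satisfy all the conditions.

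(iii). Add to the list for $\cV$ the kernels $\cW_a\circ\cV$, where $\cW_a$ runs through the list for $\cW$. By Lemma~\ref{leray} the composite is then defined, and its functor is $F_{\cW\circ\cV}$. Only (L3) needs checking. For $h=h_2F_\cV+\phi_2h_1$ we have
$$h(\ov E\otimes c)\equiv h_2(F_\cV\ov E)\bullet\ch(c)+\phi_2\big(h_1(\ov E)\bullet\ch(c)\big)=h(\ov E)\bullet\ch(c).\qedhere$$
\end{proof}

\subsection{The vanishing theorem}

\begin{thm}\label{vanish}
Let $(\phi,h)$ be a lifting of the zero kernel, and let $u:\mathbb S^{m+1}\to|s_\bullet\cA_{\rm pt}|$ be a pointed cellular map.

(i). The operator $\phi$ is zero on cohomology.

(ii). If $\ch[u]=\dD\alpha$, then $\phi\alpha+h[u]\equiv0$.

(iii). If $\phi=0$, then $h[u]\equiv0$.
\end{thm}
\begin{proof}
For $\ov E\in\cA_S$ the form $\phi\,\ch(\ov E)=-\dD h(\ov E)$ is exact. By Lemma~\ref{acyc}, $\phi_{\rm pt}\otimes1$ therefore kills the class $\ch(\xi)$ for every $\xi\in K_0(M\times S)$. Take $S=M$ and $\xi=[\OO_\Delta]$. By the classical Lefschetz-Riemann-Roch theorem \cite{Do}, $\ch(\xi)$ is the direct image, under the diagonal of $M_g$, of an invertible class $v$. Up to normalization, $v=\Td(TM)^{-1}$. Pairing the second factor with $\beta\in H^*(M_g)$ gives $\phi_{\rm pt}(v\beta)=0$. This proves (i).

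We prove (ii) and (iii) together, in three steps.

\emph{Step 1: a natural transformation.} In case (ii), let $B(S)\subset K_m(M\times S)$ be the kernel of the regulator $\ch$. In case (iii), let $B(S)=K_m(M\times S)$. In both cases $B(S)$ is a $K_0(M\times S)$-submodule and is stable under pull-back in $S$.

Represent $z\in B(S)$ by a map $v$ to $|s_\bullet\cA_S|$. In case (ii) choose $\alpha$ with $\dD\alpha=\ch[v]$, and in case (iii) put $\alpha=0$. Then $\phi\alpha+h[v]$ is a cycle. Let
$$\delta_S(z)\in H^*(N_g\times S_g,\C)$$
be its class under (H1). By (i) it does not depend on $\alpha$. It does not depend on $v$ either, since $\phi\,\ch(c)+h(dc)=-\dD h(c)$ for every chain $c$. By (L1) and (L2), the homomorphisms $\delta_S$ commute with pull-back in $S$, and
\begin{equation}\label{lin}
\delta_S(z\cdot\xi)=\delta_S(z)\,\ch(\xi)\qquad\text{for }\xi\in K_0(S).
\end{equation}
Let $x\in B({\rm pt})$ be the class of $u$. We must show that $\delta_{\rm pt}(x)=0$.

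\emph{Step 2: classes coming from $S$.} Let $\xi\in K_0(M\times S)$ and $y\in K_m(S)$. In case (ii) assume that the regulator of $y$ is zero. We claim that
\begin{equation}\label{decomp}
\delta_S(\xi\cdot{\rm pr}_S^*y)=0.
\end{equation}
We may assume that $\xi$ is the class of some $\ov E\in\cA_S$. Put $\theta=h(\ov E)$, so that $\dD\theta=-\phi\,\ch(\ov E)$. Let $c$ be the cycle of a representative of $y$. Then $\xi\cdot{\rm pr}_S^*y$ has a representative with cycle $\ov E\otimes c$, and $h(\ov E\otimes c)\equiv\theta\bullet\ch(c)$ by (L3).

In case (iii), $\theta$ is a cycle and (H2) proves the claim. In case (ii), write $\ch(c)=\dD\beta$ and take $\alpha=\ch(\ov E)\wedge\beta$. Then
$$\phi\alpha+h(\ov E\otimes c)\equiv-\dD\theta\wedge\beta+\theta\bullet\dD\beta=-\dD(\theta\bullet\beta).$$

\emph{Step 3: deformation to the normal cone.} Choose an equivariant embedding $i:M\to\PP=\PP(V)$, with $\dim V=r+1$. Let $W$ be the blow-up of $\PP\times\PP^1$ along $M\times\{0\}$. Its fibre over $\infty$ is $\PP$. Its fibre over $0$ is the union of the exceptional divisor $P$ and the blow-up $\widetilde\PP$ of $\PP$ along $M$. The embedding $j:M\times\PP^1\to W$ avoids $\widetilde\PP$. It meets $P$ transversally along a section $j_0$ of the projection $\pi:P\to M$.

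Let $\xi\in K_0(M\times W)$ be the class of the structure sheaf of $M\times\PP^1$, embedded by $({\rm pr}_1,j)$. By transversality, its restrictions to $M\times\PP$, $M\times P$ and $M\times\widetilde\PP$ are $[\OO_{\Gamma_i}]$, $[\OO_{\Gamma_{j_0}}]$ and $0$, where $\Gamma$ denotes a graph. Put
$$\nu=\delta_W(\xi\cdot{\rm pr}_M^*x)\in H^*(N_g\times W_g,\C).$$
Then $\nu$ vanishes on $N_g\times\widetilde\PP_g$. The projection formula in K-theory gives
$$[\OO_{\Gamma_{j_0}}]\cdot{\rm pr}_M^*x=({\rm Id},j_0)_*x=[\OO_{\Gamma_{j_0}}]\cdot{\rm pr}_P^*\pi^*x .$$
So $\nu$ also vanishes on $N_g\times P_g$, by (\ref{decomp}).

Let $W_0$ be the union of the components of $W_g$ which dominate $\PP^1$. Its fibre $\PP_g$ over $\infty$ is homologous to its fibre over $0$. The latter is a cycle each of whose components lies in $P_g$ or in $\widetilde\PP_g$. Hence the Gysin image of $\nu|_{N_g\times\PP_g}$ in $N_g\times W_0$ is zero. This Gysin map is injective, because the blow-down retracts $W_0$ onto $\PP_g$. Therefore
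$$\delta_\PP([\OO_{\Gamma_i}]\cdot{\rm pr}_M^*x)=0.$$

By the projective bundle theorem, $[\OO_{\Gamma_i}]=\sum_{k=0}^r\xi_k\boxtimes\OO(-k)$ with $\xi_k\in K_0(M)$. Pushing forward to $M$ shows that $\xi_0=1$. By (\ref{lin}) and naturality,
$$\sum_{k=0}^r\delta_{\rm pt}(\xi_kx)\otimes\ch(\OO(-1))^k=0\quad\text{in }H^*(N_g)\otimes H^*(\PP_g).$$
The manifold $\PP_g$ is the disjoint union of the projective spaces of the eigenspaces $V_l$. On $\PP(V_l)$ the class $\ch(\OO(-1))$ is $\zeta_n^le^{t_l}$, where $t_l$ generates $H^2$. So its minimal polynomial is $\prod_l(t-\zeta_n^l)^{\dim V_l}$, of degree $r+1$. The powers in the sum are thus linearly independent, and the term $k=0$ gives $\delta_{\rm pt}(x)=0$.
\end{proof}

\section{Direct image maps and their transitivity}
We return to arbitrary arithmetic schemes. Products are taken over $D$.

\subsection{Sheaves resolved on the generic fibre}
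Let $\hM(Y)$ be the category of pairs $(E,\ov P_\bullet)$, where $E$ is a coherent sheaf on $Y$ and $\ov P_\bullet\to E_\eta$ is a finite resolution by hermitian bundles on $Y_\eta$. A sequence is exact if it is exact on $E$ and on every $P_j$. Equip this category with the chain map $\sum_j(-1)^j\ch(\ov P_j)$ to $\cD_*(Y)$.

There is an evident functor $\iota:\hP'(Y)\to\hM(Y)$. For $j\geq1$, let $\iota_j:\hP(Y_\eta)\to\hM(Y)$ send $\ov P$ to the complex $\ov P\xrightarrow{\rm Id}\ov P$ in degrees $j$ and $j-1$, with $E=0$. The chain map vanishes on the image of $\iota_j$. So $u\mapsto(\iota_ju,0)$ defines a map $K_m(Y_\eta)\to\KT_m(\hM(Y))$.

\begin{lem}\label{split}
These functors induce an isomorphism
$$\GT_m(Y)\oplus\bigoplus_{j\geq1}K_m(Y_\eta)\cong\KT_m(\hM(Y)).$$
\end{lem}
\begin{proof}
By (\ref{seq}) it is enough to prove the same statement for algebraic K-groups. Let $\hM^0$ be the subcategory where $E_\eta$ is locally free. Its objects have a functorial filtration with quotients $\iota(E)$ and $\iota_j({\rm Im}(P_j\to P_{j-1}))$. So the statement holds for $\hM^0$ by the additivity theorem.

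Given any $(E,P_\bullet)$, choose a surjection $E'\to E$ from a vector bundle so negative that $E'_\eta\to E_\eta$ lifts to $P_0$. Then $\iota(E')\oplus\bigoplus_{j\geq1}\iota_j(P_j)\to(E,P_\bullet)$ is an admissible epimorphism. Since $Y_\eta$ is smooth, iterating gives a finite resolution by objects of $\hM^0$. The resolution theorem finishes the proof.
\end{proof}

Let $\chi:\KT_m(\hM(Y))\to\GT_m(Y)$ be the projection onto the first summand. It preserves curvature. On algebraic K-groups it is induced by $(E,P_\bullet)\mapsto E$.

\subsection{The action of correspondences}
We treat two cases at once. In case I, $\cU=\hP(X)$ and every coherent sheaf on $X\times Y$ is called \emph{admissible}. In case II, $\cU=\hP'(X)$ and the admissible sheaves are those which are flat over $X$. Let $\Cor(X,Y)$ be the Grothendieck group of admissible sheaves. We add a subscript I or II when necessary.

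A \emph{resolved kernel} $\mathbf H$ consists of an admissible sheaf $\cH$, a finite resolution $\cV_\bullet\to\cH_\eta$ by kernels, and a lifting $(\phi_j,h_j)$ of each $\cV_j$. By Proposition~\ref{exist} (ii), every admissible sheaf underlies one. Consider the subcategory of those $\ov E\in\cU$ which are $\cH$-acyclic and whose generic fibre lies in the domains of the liftings. On it we have a triple to $\hM(Y)$:
$$\ov E\mapsto\big(F_\cH(E),F_{\cV_\bullet}(\ov E_\eta)\big),\qquad\phi_{\mathbf H}=\sum_j(-1)^j\phi_j,\qquad h_{\mathbf H}=\sum_j(-1)^jh_j .$$
Using Lemma~\ref{acyc} and composing with $\chi$, we obtain $\mathbf H_*:\KT_m(\cU)\to\GT_m(Y)$.

Among the pairs formed by a class in $\Cor(X,Y)$ and an operator, let $\hCor(X,Y)$ be the subgroup generated by the pairs $([\cH],\phi_{\mathbf H})$.

\begin{thm}\label{action}
(i). The projection $\hCor(X,Y)\to\Cor(X,Y)$ is surjective. Its kernel consists of the pairs $(0,\phi)$ in which $\phi$ is the operator of a lifting of the zero kernel.

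(ii). There is a unique homomorphism $(\kappa,\phi)\mapsto(\kappa,\phi)_*$ from $\hCor(X,Y)$ to ${\rm Hom}(\KT_m(\cU),\GT_m(Y))$ which sends $([\cH],\phi_{\mathbf H})$ to $\mathbf H_*$.

(iii). The restriction $\kappa_*:\hK_m(\cU)\to\hK'_m(Y)$ of $(\kappa,\phi)_*$ depends only on $\kappa$.
\end{thm}
\begin{proof}
Let $\mathcal N$ be the group of pairs $(\phi,(0,\phi,h)_*)$ coming from liftings of the zero kernel. Let $v(\mathbf H)$ be the class of $(\phi_{\mathbf H},\mathbf H_*)$ modulo $\mathcal N$.

Take a termwise exact sequence of pairs $(\cH,\cV_\bullet)$, with arbitrary liftings. Lemma~\ref{add} for the category $\hM(Y)$, together with Proposition~\ref{exist} (i) in each degree, shows that $v$ is additive on this sequence. In particular, $v$ does not depend on the liftings.

Suppose that $\cH=0$. Then $\cV_\bullet$ is exact, so its sheaves of cycles are kernels. Hence it is an iterated extension of complexes $\cV\xrightarrow{\rm Id}\cV$. With the same lifting on both terms, such a complex gives the triple $(\iota_jF_\cV,0,0)$, whose image is killed by $\chi$. So $v(\mathbf H)=0$.

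On the smooth projective scheme $X_\eta\times Y_\eta$ two standard facts hold (cf. \cite[\S4]{BS}). Any two finite resolutions of a coherent sheaf are termwise quotients of a finite locally free resolution. Any short exact sequence of coherent sheaves is covered by a short exact sequence of finite locally free resolutions. By the first fact and the case $\cH=0$, the class $v(\mathbf H)$ depends only on $\cH$. By the second, it is additive in $\cH$. So $v$ factors through $\Cor(X,Y)$.

Thus, whenever $\sum n_a[\cH_a]=0$, there is a lifting $(\phi,h)$ of the zero kernel with
$$\sum n_a\phi_{\mathbf H_a}=\phi,\qquad\sum n_a\mathbf H_{a*}(u,\alpha)=(0,\ \phi\alpha+h[u]).$$
This proves (i). By Theorem~\ref{vanish}, the form $\phi\alpha+h[u]$ is a boundary in $\cD_*(Y(\C))$ if $\phi=0$, and also if $(u,\alpha)$ has zero curvature. It is then a boundary in the direct summand $\cD_*(Y)$. This proves (ii) and (iii).
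\end{proof}

\begin{rem}\label{compat}
(i). On classes of vector bundles, an element of $\hCor_{\rm II}$ acts as its image in $\hCor_{\rm I}$. Suppose that $(\kappa,\phi)\in\hCor_{\rm I}$ and that $\kappa$ is the image of $\kappa'\in\Cor_{\rm II}$. Then $(\kappa',\phi)\in\hCor_{\rm II}$, by Theorem~\ref{action} (i).

(ii). For $(\kappa,\phi)\in\hCor_{\rm I}(X_{\mu_n},Y)$, the pair $((i_X\times1)_*\kappa,\phi)$ lies in $\hCor_{\rm I}(X,Y)$ and acts as $(\kappa,\phi)_*\circ\tau$. Indeed $F_{(i_X\times1)_*\cH}=F_\cH\circ i_X^*$, and a lifting composed with $i_X^*$ is a lifting.
\end{rem}

\subsection{The transitivity property}
For $\cG$ flat over $Y$ and $\cH$ admissible, the functor $\cH\otimes_Y\cG$ is exact in both variables. In case II its values are flat over $X$. The direct image $p_{13*}$ is defined on the Grothendieck groups of such sheaves by means of acyclic ones, as in Lemmas~\ref{acyc} and~\ref{leray}. In both cases we obtain a bilinear composition
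$$\Cor_{\rm II}(Y,Z)\times\Cor(X,Y)\to\Cor(X,Z),$$
which is given by $\cG\circ\cH$ on adapted sheaves.

\begin{thm}\label{comp}
Let $(\kappa_1,\phi_1)\in\hCor(X,Y)$, in either case, and let $(\kappa_2,\phi_2)\in\hCor_{\rm II}(Y,Z)$. Then $(\kappa_2\circ\kappa_1,\phi_2\phi_1)\in\hCor(X,Z)$, and
$$(\kappa_2,\phi_2)_*\circ(\kappa_1,\phi_1)_*=(\kappa_2\circ\kappa_1,\phi_2\phi_1)_* .$$
\end{thm}
\begin{proof}
We may assume that $(\kappa_2,\phi_2)$ comes from a resolved kernel $\mathbf G$, with sheaf $\cG$, resolution $\cW_\bullet$ and homotopies $h'_i$.

We first extend its triple to resolved sheaves. Let $\hM^{\rm ac}\subset\hM(Y)$ consist of the $(E,\ov P_\bullet)$ such that $E$ is $\cG$-acyclic, and each $\ov P_j$ is $\cG_\eta$-acyclic and lies in the domains of the liftings. The proof of Lemma~\ref{acyc}, applied to all terms at once, shows that $\hM^{\rm ac}$ has the same K-groups as $\hM(Y)$. Put
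$$G(E,\ov P_\bullet)=\big(F_\cG(E),\ {\rm Tot}\,F_{\cW_\bullet}(\ov P_\bullet)\big),$$
with orthogonal sum metrics. The total complex resolves $F_\cG(E)_\eta$, by acyclicity and because $\cG$ is flat over $Y$. With the operator $\phi_2$ and the homotopy $\sum(-1)^{i+j}h'_i(\ov P_j)$, this is a triple to $\hM(Z)$. We claim that
\begin{equation}\label{chi}
\chi\circ G_*=\mathbf G_*\circ\chi .
\end{equation}
We check this on the summands of Lemma~\ref{split}. On the image of $\iota$ it is the definition of $\mathbf G_*$. On the image of $\iota_j$ the homotopy vanishes. Moreover, the functor $G\iota_j$ has a filtration with quotients isometric to $\iota_{i+j}F_{\cW_i}$, and this filtration is orthogonally split in each degree. So the terms $\varrho'e_\varepsilon$ of Lemma~\ref{add} vanish, and both sides of (\ref{chi}) are zero on this summand.

Let $L$ be very ample on $Y$. The Koszul complex of a set of homogeneous generating sections shows that $1\in L\cdot R(\mu_n)[L]$ in $K_0(Y)$. Hence $1\in L^a\cdot R(\mu_n)[L]$ for every $a\geq1$. By Theorem~\ref{action} (i), $\hCor(X,Y)$ is therefore generated by the resolved kernels $\mathbf H$ with the following property: $\cH$ is adapted to $\cG$, and each $\cV_j$ is adapted to $\cG_\eta$ and to all kernels in the lists of $\mathbf G$. Liftings of the zero kernel are among these.

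For such an $\mathbf H$, flatness over $Y$ and adaptedness show that
$${\rm Tot}(\cW_\bullet\circ\cV_\bullet)\to\cG_\eta\circ\cV_\bullet\to(\cG\circ\cH)_\eta$$
are quasi-isomorphisms. Equip the terms of the total complex with the orthogonal sums of the composite liftings of Proposition~\ref{exist} (iii). This is a resolved kernel with sheaf $\cG\circ\cH$ and operator $\phi_2\phi_{\mathbf H}$. By Lemma~\ref{leray}, after imposing finitely many acyclicity conditions, its triple is the triple of $\mathbf H$ followed by that of $G$. Now (\ref{chi}) gives the result.
\end{proof}

\begin{defn}
For any morphism $f:X\to Y$ of arithmetic schemes, the graph has a class $\Gamma_f\in\Cor_{\rm II}(X,Y)$. The \emph{direct image} is
$$f_*:=(\Gamma_f)_*:\hK'_m(X)\to\hK'_m(Y).$$
For $x\in\hK_m(X)$ and $\xi\in K'_0(X)$, we put $x\cap\xi:=(\Delta_*\xi)_*x\in\hK'_m(X)$.
\end{defn}

Let $\mathcal Q(X)$ be the ring of pairs $(\xi,\beta)\in K_0(X)\times\cD_0(X)$ in which $\beta$ represents $\ch(\xi)$. By (E2) and (E3), each $(\Delta_*\xi,\beta\wedge)$ lies in $\hCor_{\rm II}(X,X)$. So $\GT_m(X)$ is a $\mathcal Q(X)$-module, and $\hK'_m(X)$ is a $K_0(X)$-module. A hermitian bundle acts by the tensor product, as in \cite{T3,T4}. In particular all these groups are $R(\mu_n)$-modules, with $T$ acting as $(T,\zeta_n)$. By Theorem~\ref{comp}, the elements of $\hCor_{\rm II}$ act $R(\mu_n)$-linearly.

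\begin{cor}\label{trans}
One has $(f'\circ f)_*=f'_*\circ f_*$ for all morphisms $f:X\to Y$ and $f':Y\to Z$. If $f$ is generically smooth, then $f_*$ is the analytic direct image, for every choice of the K\"ahler fibration structure.
\end{cor}
\begin{proof}
The first claim follows from $\Gamma_{f'}\circ\Gamma_f=\Gamma_{f'\circ f}$. If $f$ is generically smooth, the generic fibre of the structure sheaf of its graph is a kernel. Take it as its own resolution, with the lifting (E1). The resulting triple is $(f_*,\phi_f,\Pi)$ followed by $\iota$.
\end{proof}

In \cite{T4}, independence of the K\"ahler structure and transitivity were obtained after tensoring with $\Q$, the latter for a trivial action on $Z$. The proof above also shows that the analytic direct image on $\GT_m$ is $(\Gamma_f,\phi_f)_*$.

\section{The Lefschetz-Riemann-Roch theorem}

\subsection{The statements}
We use the following results of Thomason \cite[Sections 2 and 3]{Th}. The map
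\begin{equation}\label{thomason}
{i_X}_*:K'_k(X_{\mu_n})_\cR\to K'_k(X)_\cR
\end{equation}
is bijective for all $k\geq0$. (It is stated there at each prime ideal of $\cR$.) Put $\Lambda_X={i_X}_*^{-1}[\OO_X]$. If $X$ is regular, then $X_{\mu_n}$ is regular, $\tau\circ{i_X}_*$ is multiplication by $\lambda_{-1}(N_X^\vee)$, and $\Lambda_X=\lambda_{-1}^{-1}(N_X^\vee)$.

\begin{thm}\label{main}(arithmetic Lefschetz-Riemann-Roch)
Let $m\geq1$.

(i). For every arithmetic scheme $X$, the map ${i_X}_*:\hK'_m(X_{\mu_n})_\cR\to\hK'_m(X)_\cR$ is bijective. Its inverse $L_X$ satisfies
$$L_X(x)=\tau(x)\cap\Lambda_X\qquad\text{for }x\in\hK_m(X).$$

(ii). For every morphism $f:X\to Y$ of arithmetic schemes, $L_Y\circ f_*={f_{\mu_n}}_*\circ L_X$.

In particular, if $X$ and $Y$ are regular, the diagram (\ref{lrr}) commutes.
\end{thm}

For the finer statement, let $X$ and $Y$ be regular and let $f$ be generically smooth. Choose a K\"ahler fibration structure on $f$, and restrict it to $f_{\mu_n}$. Over $X_{\mu_n}(\C)$ there is an orthogonal splitting $\ov{Tf}=\ov{Tf_{\mu_n}}\oplus\ov N_f$, where $N_f$ is the sum of the non-trivial eigenbundles. The sequence $0\to N_f\to N_X\to f_{\mu_n}^*N_Y\to0$ is exact there, and $\Td(\ov N_f)=\ch(\lambda_{-1}\ov N_f^\vee)^{-1}$. Hence we may define
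$$M(f):=\big(\lambda_{-1}^{-1}(N_X^\vee)\cdot f_{\mu_n}^*\lambda_{-1}(N_Y^\vee),\ \Td(\ov N_f)\big)\in\mathcal Q(X_{\mu_n})_\cR .$$

\begin{thm}\label{fine}
With these assumptions, the analytic direct images satisfy
$$\tau(f_*x)={f_{\mu_n}}_*\big(M(f)\cdot\tau(x)\big)\quad\text{in }\KT_m(Y_{\mu_n})_\cR$$
for all $m\geq1$ and all $x\in\KT_m(X)$.
\end{thm}

In degree $0$ the corresponding formula contains the $R$-genus \cite{KR,T1}. The next proposition explains its absence here, and shows that (\ref{tang}) is a special case of Theorem~\ref{main}.

\begin{prop}\label{genus}
For any hermitian bundle $\ov N$ on $X$, the endomorphism $\otimes R_g(\ov N)$ of \cite[Section 4.1]{T4} is zero on $\hK_m(X)$, and even on $\KT_m(X)$, for all $m\geq1$.
\end{prop}
\begin{proof}
The closed form $R_g(\ov N)$ is regarded as a cycle in $\cD_1(X)$. The endomorphism is induced by the triple $(0,0,\Pi_R)$, where $\Pi_R(c)=-J_k(R_g(\ov N)\wedge w(c))$. For a cycle $c$ of degree $m$, Lemma~\ref{prod} (i) and (H2) give $\Pi_R(c)\equiv-R_g(\ov N)\bullet\ch(c)\equiv0$.
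\end{proof}

\begin{rem}\label{sharp}
For $0<k<n$, there is an action on $\PP^1_D$ with a fixed section at which $\lambda_{-1}(N^\vee)=1-T^k$. So every commutative $R(\mu_n)$-algebra over which the classes $\lambda_{-1}^{-1}(N_X^\vee)$ all exist is an $\cR$-algebra. In this sense the coefficients in both theorems are optimal.
\end{rem}

\subsection{Proof of the statements}
By (\ref{thomason}), there are a product $s\in R(\mu_n)$ of factors $1-T^k$, with $0<k<n$, and a class $\xi_X\in K'_0(X_{\mu_n})$ such that
$${i_X}_*\xi_X=s[\OO_X]\quad\text{in }K'_0(X).$$
Then $\Lambda_X=s^{-1}\xi_X$ and $s(\zeta_n)\neq0$. We write $\Delta$ also for the class of the diagonal.

\begin{proof}[Proof of Theorem~\ref{main}]
Choose operators $\phi$ and $\psi$ such that $(\Gamma_{i_X},\phi)\in\hCor_{\rm II}(X_{\mu_n},X)$ and $(\Delta_*\xi_X,\psi)\in\hCor_{\rm I}(X_{\mu_n},X_{\mu_n})$. In $\Cor_{\rm I}(X,X)$ we have
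$$(i_X\times1)_*(\Gamma_{i_X}\circ\Delta_*\xi_X)=\Delta_*{i_X}_*\xi_X=s\Delta .$$
By Theorem~\ref{comp} and Remark~\ref{compat} (ii), the pair $(s\Delta,\phi\psi)$ lies in $\hCor_{\rm I}(X,X)$. With Theorem~\ref{action} (iii) we obtain
\begin{equation}\label{key}
{i_X}_*\big(\tau(x)\cap\xi_X\big)=s\cdot x\quad\text{in }\hK'_m(X),\qquad x\in\hK_m(X).
\end{equation}

The pair $(s\Delta,s(\zeta_n))$ also lies in $\hCor_{\rm I}(X,X)$. By Theorem~\ref{action} (i) and Theorem~\ref{vanish} (i), $\phi\psi$ therefore acts as $s(\zeta_n)$ on $H_k:=H_k(\cD_*(X))=H_k(\cD_*(X_{\mu_n}))$. This space is finite-dimensional, so $\phi$ is bijective on it. By construction, the maps ${i_X}_*$ and $\phi$ form a morphism from the exact sequence
$$K'_{m+1}(X_{\mu_n})\to H_{m+1}\to\hK'_m(X_{\mu_n})\to K'_m(X_{\mu_n})\to H_m$$
to the same sequence for $X$. After tensoring with $\cR$, the five lemma and (\ref{thomason}) show that the middle map is bijective. The formula for $L_X$ follows from (\ref{key}). This proves (i).

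Since $f\circ i_X=i_Y\circ f_{\mu_n}$, Corollary~\ref{trans} gives $f_*\circ{i_X}_*={i_Y}_*\circ{f_{\mu_n}}_*$. This is (ii). For regular $X$ we have $\hK_m(X)=\hK'_m(X)$, and (i) says that $L_X=\lambda_{-1}^{-1}(N_X^\vee)\cdot\tau$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fine}]
Choose the same $s$ for $X$ and $Y$, and put $\lambda_Y=\lambda_{-1}(N_Y^\vee)$. Then $\lambda_Y\xi_Y=s$ in $K_0(Y_{\mu_n})$. Also $M(f)=s^{-1}M'$, where
$$M'=\big(\xi_X\cdot f_{\mu_n}^*\lambda_Y,\ s(\zeta_n)\Td(\ov N_f)\big)\in\mathcal Q(X_{\mu_n}).$$
Since $\Td$ is multiplicative for orthogonal sums, we have the equality of operators
\begin{equation}\label{ops}
\phi_f=\phi_{f_{\mu_n}}\circ(\Td(\ov N_f)\wedge).
\end{equation}
Hence the element
$$y=s\cdot\tau(f_*x)-{f_{\mu_n}}_*(M'\cdot\tau(x))$$
has zero curvature, that is, $y\in\hK_m(Y_{\mu_n})$. We must show that it vanishes over $\cR$.

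Choose $\psi$ such that $\mathbf j=(\Gamma_{i_Y}\circ\Delta_*\xi_Y,\psi)$ lies in $\hCor_{\rm II}(Y_{\mu_n},Y)$. On $\hK_m(Y_{\mu_n})$ it acts by $y\mapsto{i_Y}_*(\xi_Yy)$. By Theorem~\ref{main} this map is injective over $\cR$. So it suffices to prove that $\mathbf j_*y=0$.

By Remark~\ref{compat}, $\mathbf j_*\circ\tau$ is the action of the pair $(s\Delta,\psi)$, and this pair lies in $\hCor_{\rm II}(Y,Y)$. Theorem~\ref{comp} then gives
$$\mathbf j_*\big(s\cdot\tau(f_*x)\big)=\big(s^2\Gamma_f,\ s(\zeta_n)\psi\phi_f\big)_*x .$$
On the other hand, Theorem~\ref{comp}, Remark~\ref{compat} and (\ref{ops}) give
$$\mathbf j_*{f_{\mu_n}}_*(M'\cdot\tau(x))=\big(\kappa,\ s(\zeta_n)\psi\phi_f\big)_*x,$$
where, in $\Cor_{\rm I}(X,Y)$,
$$\kappa=(i_X,f\circ i_X)_*\big(\xi_X\cdot f_{\mu_n}^*(\lambda_Y\xi_Y)\big)=s\cdot({\rm Id},f)_*{i_X}_*\xi_X=s^2\Gamma_f .$$
The two pairs are equal in $\hCor_{\rm I}(X,Y)$. Hence $\mathbf j_*y=0$ by Theorem~\ref{action} (ii).
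\end{proof}

\end{document}
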